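\documentclass{llncs}

\usepackage{amsmath,amssymb,enumerate}

\newcommand{\HT}[3]{\{#1\}\ #2\ \{#3\}}
\newcommand{\ITE}[3]{\mathbf{if}\ #1\ \mathbf{then}\ #2\ \mathbf{else}\ #3\ \mathbf{fi}}
\newcommand{\WDD}[2]{\mathbf{while}\ #1\ \mathbf{do}\ #2\ \mathbf{od}}
\newcommand{\BL}[1]{\mathbf{begin\ local}\ #1\ \mathbf{end}}
\newcommand{\true}{\mathbf{true}}
\newcommand{\false}{\mathbf{false}}
\newcommand{\var}{\mathit{var}}
\newcommand{\free}{\mathit{free}}
\newcommand{\change}{\mathit{change}}
\newcommand{\ind}{\mathit{ind}}
\newcommand{\tm}{\mathit{time}}
\newcommand{\Th}{\mathit{Th}}
\newcommand{\Seq}{\mathit{Seq}}
\newcommand{\Refu}{\mathit{Ref}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\While}{\textsf{While}}
\newcommand{\Rec}{\textsf{Rec}}

\title{When is Hoare's logic complete? \\ The exact scope of relative completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

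\begin{document}
\maketitle

\begin{abstract}
We determine the interpretations for which Hoare's logic is complete, both for while programs and for recursive procedures with local variables and call-by-value. Apart from those in which all programs unwind, they are the interpretations that define a rudimentary arithmetic in which terms can be evaluated and in which every definable property of all standard numbers holds on a definable cut. We then prove that Hoare's logic is optimal: if an interpretation codes finite sequences and any sound effective proof system is complete for it, then so is Hoare's logic. Finally, we show that Cook's expressiveness is not necessary for completeness, even up to elementary equivalence. Among the completions of a finitely axiomatized arithmetic, completeness is the rule and expressiveness the exception.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

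Hoare's logic \cite{Hoa69} reduces the correctness of a program to facts about its data. Cook \cite{Coo78} turned this idea into a theorem. He admitted as axioms all first-order sentences true in an interpretation $I$, and showed that every true correctness formula then becomes provable, provided $I$ is \emph{expressive}, that is, the meaning of each program is first-order definable in $I$. Gorelick \cite{Gor75} extended the result to recursive procedures. Apt and de Boer \cite{AB19} obtained it for recursive procedures with local variables and call-by-value, with proofs of linear length. Throughout this line of work the programming language varies and the hypothesis stays the same.

Some hypothesis is needed, as Wand \cite{Wan78} showed. But expressiveness supplies the best invariant, whereas a proof only needs one that is good enough for the postcondition at hand. Indeed, Bergstra and Tucker \cite{BT82} observed that the logic is complete for the nonstandard models of true arithmetic, which are not expressive. These examples, however, have the same theory as an expressive interpretation, and completeness depends only on the theory. Necessary conditions for completeness were studied in \cite{BCT82,BTi84} and found not to be sufficient. To our knowledge three basic questions have remained open.

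\begin{itemize}
\item For which interpretations is Hoare's logic complete?
\item Where it is incomplete, can other proof rules do better?
\item Is expressiveness necessary, at least up to elementary equivalence?
\end{itemize}

We answer them for finite first-order languages, for while programs as well as for the programs of \cite{AB19}.

\begin{itemize}
\item Theorem \ref{thm:char} gives a necessary and sufficient condition for completeness that refers neither to proofs nor to invariants. Whenever it holds, proofs of linear length exist.

\item Theorem \ref{thm:opt} shows that other rules cannot do better on interpretations that code finite sequences. If any sound effective system is complete for such an interpretation, even a system designed for it alone, then Hoare's logic is complete for it too. By an example of Bergstra and Tiuryn \cite{BTi84} this is false for arbitrary interpretations.

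\item Theorem \ref{thm:gen} shows that expressiveness is not necessary. Take a finitely axiomatized arithmetic, such as $\mathrm{PA}^-$ or $\mathrm{I}\Sigma_1$. In the sense of Baire category, Hoare's logic is complete for almost all of its completions, while almost none of them has an expressive model. Completeness is possible with a theory that is computable from the halting problem.
\end{itemize}

The tools come from the metamathematics of weak arithmetic, in particular from the work of Pudl\'ak \cite{Pud85} and Visser \cite{Vis19} on definable cuts.

\subsection{Plan of the paper}

Sections \ref{sec:syntax} and \ref{sec:semantics} fix the programs and their semantics. In Section \ref{sec:proof} we recall the proof system and describe what it proves when expressiveness is not assumed. Section \ref{sec:towards} introduces the notions needed for the characterization, which is established in Section \ref{sec:char}. Optimality is proved in Section \ref{sec:opt}, and Section \ref{sec:gen} separates completeness from expressiveness. Related work is discussed in the last section.

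\section{Syntax}
\label{sec:syntax}

We fix a first-order language with equality and finitely many function and relation symbols. Constants count as function symbols. \emph{Assertions} $p,q,r$ are its formulas and \emph{Boolean expressions} $B$ are its quantifier-free formulas. The statements are those of \cite{AB19}:
\[
\begin{array}{rl}
S ::= & skip \mid \bar x := \bar t \mid S;\,S \mid \ITE{B}{S}{S} \mid \WDD{B}{S} \mid {}\\
 & \BL{\bar x := \bar t;\ S} \mid P(\bar t).
\end{array}
\]
Here $\bar x$ is a list of distinct variables and $\bar t$ a list of terms. A \emph{program} $(D \mid S)$ consists of a statement and a finite set $D$ that contains one declaration $P(\bar u) :: S_P$ for each procedure name used. We write $\var(D \mid S)$ and $\var(D)$ for the sets of variables that occur in the program and in $D$.

The set $\change(D \mid S)$ is defined by induction on $S$. An assignment $\bar x := \bar t$ changes $\bar x$. A block changes what its body changes, except for its local variables. A call of $P(\bar u) :: S_P$ changes $\change(D) \setminus \{\bar u\}$. The other statements change what their components change. Here $\change(D)$ is the union of the sets that these clauses give for the procedure bodies when calls are ignored.

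We denote by \Rec{} the class of all programs and by \While{} the class of programs without procedures and blocks. Throughout, $\PP$ is either of these two classes.

\section{Semantics}
\label{sec:semantics}

Let $I$ be an interpretation. We also write $I$ for its domain, and $\Th(I)$ for its theory. \emph{Definable} means definable without parameters, unless we say otherwise. A \emph{state} maps the variables to elements of $I$.

Let $C \subseteq V$ be finite sets of variables. A binary relation on states is a \emph{$(V,C)$-relation} if related states agree outside $C$ and if, for states that agree outside $C$, being related depends only on their values on $V$. Such a relation is given by a subset of $I^{2|V|}$, so it makes sense to call it definable.

Fix a program $(D \mid S)$. An \emph{environment} $\rho$ assigns
\begin{itemize}
\item to each procedure name $P$ a $(\var(D), \change(D))$-relation $\rho(P)$,
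\item to each loop $W$ of the program a $(\var(D \mid W), \change(D \mid W))$-relation $\rho(W)$.
\end{itemize}
Environments are ordered by componentwise inclusion. For a statement $T$ whose loops occur in the program we define a relation $T^\rho$. The clauses for $skip$, assignment, composition and conditional are the usual ones. For a loop we put $W^\rho = \rho(W)$, and further
\begin{align*}
(\BL{\bar x := \bar t;\ T})^\rho &= \{(\sigma, \tau[\bar x := \sigma(\bar x)]) \mid (\sigma,\tau) \in (\bar x := \bar t;\ T)^\rho\},\\
P(\bar t)^\rho &= \{(\sigma, \tau[\bar u := \sigma(\bar u)]) \mid (\sigma[\bar u := \sigma(\bar t)],\tau) \in \rho(P)\}.
\end{align*}
The following is immediate by induction on $T$.

\begin{note}\label{note:env}
$T^\rho$ is a $(\var(D \mid T), \change(D \mid T))$-relation, and it is definable if $\rho$ is. The map $\rho \mapsto T^\rho$ is monotone and preserves unions of nonempty chains.
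\end{note}

Define the environment $\Gamma\rho$ by $\Gamma\rho(P) = S_P^{\,\rho}$ and, for $W \equiv \WDD{B}{T}$,
\[
\Gamma\rho(W) = (\ITE{B}{T;\,W}{skip})^\rho.
\]
The \emph{stages} of the program are $\rho_0 = \emptyset$ and $\rho_{n+1} = \Gamma\rho_n$. Their union $\rho_\omega$ is the least environment with $\Gamma\rho \subseteq \rho$, and $T^{\rho_\omega}$ is the usual meaning of $T$. Each component of $\rho_n$ is a finite union of relations of the form $\{(\sigma, \sigma[\bar x := \sigma(\bar t)]) \mid \sigma \models B\}$. These descriptions are computed from $n$ by symbolic execution and do not depend on $I$.

A relation $R$ \emph{satisfies} $(p,q)$ if $\sigma \models p$ and $(\sigma,\tau) \in R$ imply $\tau \models q$. A correctness formula $\HT{p}{T}{q}$ \emph{holds under} $\rho$ if $T^\rho$ satisfies $(p,q)$. It is \emph{true in $I$} if it holds under $\rho_\omega$, or equivalently under every $\rho_n$. So its truth depends only on $\Th(I)$.

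We call $I$ \emph{$\PP$-expressive} if the meaning of every program in $\PP$ is definable. This is equivalent to Cook's requirement that strongest postconditions be definable: consider the precondition $\bar x = \bar z$ with fresh $\bar z$.

\section{Proof system}
\label{sec:proof}

Hoare's system $H$ consists of the usual SKIP and ASSIGNMENT axioms and the COMPOSITION, CONDITIONAL, LOOP and CONSEQUENCE rules. The LOOP rule derives $\HT{r}{\WDD{B}{T}}{r \land \neg B}$ from $\HT{r \land B}{T}{r}$, and the CONSEQUENCE rule may use all implications true in $I$. The system \emph{CBV} of \cite{AB19} adds the following rules.

\begin{description}
\item[BLOCK] From $\HT{p}{\bar x := \bar t;\ T}{q}$ infer $\HT{p}{\BL{\bar x := \bar t;\ T}}{q}$, if no variable of $\bar x$ is free in $q$.
\item[PROCEDURE CALL] From $\HT{p}{P(\bar u)}{q}$ infer $\HT{p[\bar u := \bar t]}{P(\bar t)}{q}$, if $\bar u$ are the formal parameters of $P$ and none of them is free in $q$.
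\item[SUBSTITUTION] From $\HT{p}{T}{q}$ infer $\HT{p[\bar x := \bar y]}{T}{q[\bar x := \bar y]}$, if $\bar x$ avoids $\var(D \mid T)$ and $\bar y$ avoids $\change(D \mid T)$.
\item[INVARIANCE] From $\HT{p}{T}{q}$ infer $\HT{r \land p}{T}{r \land q}$, if $\free(r)$ avoids $\change(D \mid T)$.
\item[$\exists$-INTRODUCTION] From $\HT{p}{T}{q}$ infer $\HT{\exists \bar x\, p}{T}{q}$, if $\bar x$ avoids $\var(D \mid T)$ and $\free(q)$.
\item[RECURSION] For each declaration $P(\bar u) :: S_P$ choose a \emph{contract} $\HT{p_P}{P(\bar u)}{q_P}$ in which no variable of $\bar u$ is free in $q_P$. If $\HT{p}{T}{q}$ and all formulas $\HT{p_P}{S_P}{q_P}$ can be derived from the contracts by the other rules, infer $\HT{p}{T}{q}$.
\end{description}

We say that \emph{Hoare's logic is $\PP$-complete for $I$} if every correctness formula about a program in $\PP$ that is true in $I$ is provable in \emph{CBV}. The next theorem shows that for while programs we may equally use $H$. It also shows that the linear bound of \cite{AB19} does not depend on expressiveness.

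\begin{theorem}[Normal Form]\label{thm:nf}
For every interpretation $I$ and program $(D \mid S)$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\HT{p}{S}{q}$ is provable in CBV.
\item $\HT{p}{S}{q}$ holds under some definable environment $\rho$ with $\Gamma\rho \subseteq \rho$.
\item $\HT{p}{S}{q}$ has a proof in CBV with a number of rule applications linear in the length of the program. For a while program this is a proof in $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i) \Rightarrow (ii)$. Fix a proof. Let $\rho(W)$ be the largest $(\var(D \mid W), \change(D \mid W))$-relation that satisfies $(r, r \land \neg B)$ for each application of the LOOP rule to $W$ in this proof. Let $\rho(P)$ be the largest $(\var(D), \change(D))$-relation that satisfies $(p_P,q_P)$ for each contract of $P$ in this proof. These relations are definable: each of the finitely many requirements says that, for all values of the remaining variables, the precondition in the first state implies the postcondition in the second.

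Every correctness formula in the proof, including its subsidiary proofs, holds under $\rho$. For conclusions of the LOOP rule this is so by construction. The same goes for contracts, since restoring $\bar u$ does not affect $q_P$. The conclusion of the RECURSION rule is the last formula of a subsidiary proof. The remaining axioms and rules are sound under every environment. For SUBSTITUTION, INVARIANCE and $\exists$-INTRODUCTION this is because, by Note \ref{note:env}, $T^\rho$ ignores the variables outside $\var(D \mid T)$ and preserves those outside $\change(D \mid T)$. For the others it is immediate from the definition of $T^\rho$.

In particular, the premises of the LOOP and RECURSION rules hold under $\rho$. Hence $\Gamma\rho(W)$ and $\Gamma\rho(P)$ meet the requirements placed on $\rho(W)$ and $\rho(P)$. By maximality $\Gamma\rho \subseteq \rho$.

\medskip\noindent
$(ii) \Rightarrow (iii)$. Let $\bar w$ list $\var(D)$ and let $\bar w'$ be a fresh copy of $\bar w$. For $P(\bar u) :: S_P$ let $\bar x$ list $\change(D) \setminus \{\bar u\}$. Let $C_P(\bar w', \bar x)$ say that $\rho(P)$ leads from a state in which $\bar w$ has the values $\bar w'$ to a state with the given values of $\bar x$. We take the contracts
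\[
\HT{\bar w = \bar w'}{P(\bar u)}{C_P(\bar w', \bar x)}.
\]
Since $S_P^{\,\rho} \subseteq \rho(P)$, the corresponding formulas about the bodies hold under $\rho$. By the RECURSION rule it therefore suffices to derive from the contracts every formula $\HT{p}{T}{q}$ that holds under $\rho$, using a bounded number of steps for each construct of $T$. We proceed by induction on $T$. Write $wp(T,q)$ for an assertion that defines the set of states all of whose $T^\rho$-successors satisfy $q$.

The cases of $skip$, assignment and conditional are clear. For $T_1;T_2$ use the intermediate assertion $wp(T_2,q)$. For a loop $W \equiv \WDD{B}{T_0}$ use the invariant $r \equiv wp(W,q)$. Then $p \to r$ is true, and $\Gamma\rho(W) \subseteq \rho(W)$ implies that $r \land \neg B \to q$ is true and that $\HT{r \land B}{T_0}{r}$ holds under $\rho$. So far only the rules of $H$ were used.

For a block $\BL{\bar y := \bar t;\ T_0}$ take fresh variables $\bar y'$. The formula $\HT{p \land \bar y = \bar y'}{\bar y := \bar t;\ T_0}{q[\bar y := \bar y']}$ holds under $\rho$, so it can be derived. Now apply the BLOCK rule, the SUBSTITUTION rule with $[\bar y' := \bar y]$, and the CONSEQUENCE rule.

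For a call $P(\bar t)$, first use the SUBSTITUTION rule to make $\bar w'$ fresh for $p$, $q$ and $\bar t$. Put $r \equiv \forall \bar x\,(C_P(\bar w',\bar x) \to q)$. The PROCEDURE CALL, INVARIANCE, CONSEQUENCE and $\exists$-INTRODUCTION rules yield
\[
\HT{\exists \bar w'\,(r \land (\bar w = \bar w')[\bar u := \bar t])}{P(\bar t)}{q}.
\]
It remains to see that $p$ implies this precondition. Let $\sigma \models p$, put $\sigma' = \sigma[\bar u := \sigma(\bar t)]$, and give $\bar w'$ the values $\sigma'(\bar w)$. If $C_P(\sigma'(\bar w), \bar d)$ holds, then $(\sigma',\tau) \in \rho(P)$ for some $\tau$ with $\tau(\bar x) = \bar d$. So $\sigma[\bar x := \bar d] = \tau[\bar u := \sigma(\bar u)]$ is a $P(\bar t)^\rho$-successor of $\sigma$, and it satisfies $q$. Thus $r$ holds.

\medskip\noindent
The implication $(iii) \Rightarrow (i)$ is trivial. \qed
\end{proof}

\section{Towards a characterization}
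\label{sec:towards}

By the Normal Form Theorem we need definable environments that contain $\rho_\omega$ and are small enough for a given correctness formula. Expressiveness provides $\rho_\omega$ itself. The alternative is to continue the stages $\rho_n$ a little way into the nonstandard numbers, and to stop before anything goes wrong. This requires numbers inside $I$, and a definable place to stop. We first set aside the case in which there is nothing to continue.

\begin{definition}
$I$ is \emph{$\PP$-trivial} if for every program in $\PP$ the sequence of stages is eventually constant.
\end{definition}

This is the classical unwind property. A $\PP$-trivial interpretation is clearly $\PP$-expressive. Recall that $I$ is \emph{uniformly locally finite} if for each $k$ there is a finite bound on the size of its $k$-generated substructures.

A \emph{ruler} consists of a program $G$ that computes a partial function $g$ from $I^s$ to $I^s$, and a Boolean expression that defines a set of \emph{starting points} $\bar a \in I^s$. We require that all iterates $g^i(\bar a)$ of a starting point be defined, and that the sizes of the orbits $\{g^i(\bar a) \mid i \geq 0\}$ of the starting points have no finite bound.

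\begin{lemma}\label{lem:ruler}
\mbox{}
\begin{enumerate}[(i)]
\item $I$ is \While-trivial iff for every loop-free while program the orbits of the function it computes have bounded size.
\item $I$ is \Rec-trivial iff it is uniformly locally finite.
\item If $I$ is not $\PP$-trivial, then there is a ruler in $\PP$, and there is a program $S_*$ in $\PP$ for which the domains of the relations $S_*^{\rho_n}$ are not eventually constant.
\end{enumerate}
\end{lemma}

\begin{proof}
A ruler yields such a program, namely $S_* \equiv \WDD{\bar x \neq \bar y}{G}$, where $G$ acts on $\bar x$. Indeed, $S_*$ has terminating executions with arbitrarily many iterations, while $S_*^{\rho_n}$ contains only executions with fewer than $n$ iterations. So a ruler excludes triviality. It remains to show that the conditions in $(i)$ and $(ii)$ imply triviality, and that their failure yields a ruler.

$(i)$ If the condition fails, the loop-free program is a ruler, with all tuples as starting points. Suppose that it holds. We show by induction on nesting that each loop has a bound on the number of iterations in its terminating executions; triviality follows. Replace the inner loops of its body by sufficiently many conditionals. The resulting loop-free program agrees with the body whenever the body terminates. The states at the head of the loop in a terminating execution are pairwise distinct, and they lie in one orbit of this program. So their number is bounded.

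$(ii)$ The stages above a state $\sigma$ are computed inside the substructure generated by the values of the program variables in $\sigma$. If these substructures have bounded size, the stages become constant after a bounded number of steps.

Suppose instead that the $k$-generated substructures have no such bound, where $k \geq 1$. Given $\bar b \in I^k$, put $e_0 = b_1$. Given $e_0, \ldots, e_i$, run in a fixed lexicographic order through the candidates $b_1, \ldots, b_k$ and $f(e_{j_1}, \ldots, e_{j_m})$, where $f$ is a function symbol and $j_1, \ldots, j_m \leq i$. Let $e_{i+1}$ be the first candidate outside $\{e_0, \ldots, e_i\}$. If there is none, the sequence stops, and it has then listed the substructure generated by $\bar b$. So the lengths of these sequences have no finite bound.

We define a procedure $\mathit{Next}(u)$ that reads $\bar b$ from global variables and, for $u = e_i$, returns in a global variable $e_{i+1}$, or $e_i$ if the sequence stops there. To run through $e_0, \ldots, e_i$ it sets a local variable to $b_1$ and applies $\mathit{Next}$ to it until it equals $u$. A fixed number of such nested loops suffices to run through the candidates and to test each of them. The recursive calls have arguments $e_j$ with $j < i$, so the call terminates by induction on $i$. The function $(\bar b, e) \mapsto (\bar b, \mathit{Next}(e))$, with starting points $(\bar b, b_1)$, is a ruler. \qed
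\end{proof}

We now introduce the numbers.

\begin{definition}
A \emph{number system} in $I$ is a definable set $N$ of tuples with a definable total preorder $\leq$ that, after equivalent tuples are identified, has an initial segment of order type $\omega$. The elements of this segment are the \emph{standard} numbers, and we identify them with the natural numbers.
\begin{itemize}
\item A relation $R \subseteq I^m \times \omega^l$ is \emph{represented} if some definable subset of $I^m \times N^l$ agrees with $R$ whenever the last $l$ arguments are standard.
\item A \emph{cut} is a nonempty definable initial segment of $N$ without a greatest element.
\item $N$ has the \emph{cut property} if every definable subset of $N$ that contains all standard numbers contains a cut.
\end{itemize}
\end{definition}

We always identify equivalent tuples, and formulas about numbers are understood to respect this identification. Every cut contains $\omega$, but $\omega$ itself need not be definable.

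For each $k \geq 1$ we fix an effective list $t^k_0, t^k_1, \ldots$ of terms in the variables $x_1, \ldots, x_k$. For \Rec{} we list all these terms, subterms first. For \While{} we list the terms that can be evaluated with $k$ registers. That is, $t^k_n$ describes the final value of $x_1$ after the $n$-th finite sequence of assignments of the forms $x_i := x_j$ and $x_i := f(x_{j_1}, \ldots, x_{j_m})$ over $x_1, \ldots, x_k$.

\begin{definition}
A number system is \emph{$\PP$-adequate} if the graphs of addition and multiplication on $\omega$ are represented and, for each $k$, so is the relation $\{(\bar a, b, n) \mid t^k_n(\bar a) = b\}$.
\end{definition}

Nothing is required here of the nonstandard numbers.

\begin{lemma}\label{lem:stages}
In a $\PP$-adequate number system every computable relation and function on $\omega$ is represented. So are the stages $\rho_n$ of every program in $\PP$, as relations with the extra argument $n$. The representing formulas depend only on those that witness adequacy.
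\end{lemma}

\begin{proof}
Write a computable relation and its complement as $\exists w\,\delta_1$ and $\exists w\,\delta_2$, where $\delta_1,\delta_2$ are built from $\leq$ and the graphs of $+$ and $\times$ using only quantifiers bounded by $w$. Since $\omega$ is an initial segment, $\delta_1$ and $\delta_2$ are evaluated correctly at standard arguments. Hence $\exists w\,(\delta_1(w) \land \forall w' \leq w\, \neg\delta_2(w'))$ represents the relation. For a function, take the least value that satisfies the formula representing its graph. This excludes spurious nonstandard values.

Each component of $\rho_n$ is defined by a Boolean expression in disjunctive normal form that is computable from $n$. All its terms occur in the list $t^k$ for some $k$ independent of $n$. For \While{} this is because the assignments and tests of the program can be evaluated with a fixed number of extra registers. The number of disjuncts, the number of literals in each, and the sign, relation symbol and term indices of each literal are computable. There are finitely many relation symbols. So the statement that all literals of some disjunct are true can be written with bounded quantifiers over numbers and the formula for term evaluation. It is correct for standard $n$. \qed
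\end{proof}

In particular, a \Rec-adequate number system is \While-adequate. The representing formulas define an environment for every $n \in N$, once we discard the pairs of states that differ on a variable that may not be changed. We denote it again by $\rho_n$.

The next lemma identifies the obstacle to completeness. Call a number $c$ \emph{pseudo-finite} if it is definable and nonstandard, and if every nonempty subset of $[0,c]$ that is definable \emph{with parameters} has a least and a greatest element.

\begin{lemma}\label{lem:pseudo}
Let $X, Y \subseteq N$ be definable sets that contain $\omega$, and suppose that $X$ contains no cut. Then there is a pseudo-finite number $c$ with $[0,c] \subseteq Y$. It is defined by a formula that depends only on the definitions of $N$, $\leq$, $X$ and $Y$.
\end{lemma}

\begin{proof}
Consider the set of all $n$ such that every $m \leq n$ lies in $X \cap Y$ and has an immediate successor. It is a definable initial segment that contains $\omega$ and is not a cut. So it has a greatest element $c$, which is nonstandard.

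Let $(A_{\bar a})$ be a definable family of subsets of $[0,c]$. Let $K$ be the set of all $n \leq c$ such that, for all $\bar a$ and all $m \leq n$, the set $A_{\bar a} \cap [0,m]$ is empty or has a least and a greatest element. This is a nonempty definable initial segment inside $X$, so it has a greatest element. If $n \in K$ and $n < c$, then $n+1 \in K$, since passing to $[0,n+1]$ adds at most one point. Hence $c \in K$. \qed
\end{proof}

Finally, suppose that $I$ is not $\PP$-trivial and that $N$ is $\PP$-adequate. Take $S_*$ from Lemma \ref{lem:ruler}. Let the assertion $\tm = n$ say that $n$ is the least number for which the current state is in the domain of $S_*^{\rho_n}$. Let $L$ be the set of all $n$ for which some state satisfies $\tm = n$. Then $L$ is definable and contains infinitely many standard numbers. If $S_*$ really terminates from a state, then $\tm = n$ holds there for exactly one $n$, and this $n$ is standard. Consequently, for every definable nonstandard number $d$,
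\begin{equation}\label{eq:time}
\HT{\tm = d}{S_*}{\false} \mbox{ is true in } I.
\end{equation}
These are the formulas that will turn out to be unprovable.

\section{Characterization}
\label{sec:char}

\begin{theorem}[Characterization]\label{thm:char}
Hoare's logic is $\PP$-complete for $I$ iff
\begin{itemize}
\item $I$ is $\PP$-trivial, or
\item $I$ has a $\PP$-adequate number system with the cut property.
\end{itemize}
Moreover, if it is $\PP$-complete for $I$ and $I$ is not $\PP$-trivial, then every $\PP$-adequate number system in $I$ has the cut property.
\end{theorem}

The main task is to extract a number system from the mere existence of proofs. We do this in two lemmas. Call $X \subseteq I^m$ \emph{semi-computable} if for some program in $\PP$ and some list $\bar x$ of variables, $X$ is the set of values $\sigma(\bar x)$ in the states $\sigma$ from which the program terminates. The other variables are thus quantified existentially.

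\begin{lemma}\label{lem:sep}
Suppose that Hoare's logic is $\PP$-complete for $I$. If $X_1$ and $X_2$ are disjoint semi-computable sets, then some definable set contains $X_1$ and is disjoint from $X_2$.
\end{lemma}

\begin{proof}
Let $S_i$ and $\bar x_i$ witness that $X_i$ is semi-computable, the two programs being renamed apart. Take fresh lists $\bar z, \bar w_1, \bar w_2$. Let $T_i$ assign $\bar z$ to $\bar x_i$ and $\bar w_i$ to all other variables of the $i$-th program, and then run $S_i$. Termination of $T_i$ depends only on $\bar z$ and $\bar w_i$, which are never changed. So $\HT{\true}{T_1;\,T_2}{\false}$ is true, and hence provable.

Take $\rho$ from the Normal Form Theorem and let $r$ define the set of states without a $T_2^\rho$-successor. Since $\rho_\omega \subseteq \rho$, both $\HT{\true}{T_1}{r}$ and $\HT{r}{T_2}{\false}$ are true. Let $Z$ be the set of all $\bar z$ such that for every $\bar w_2$ some values of the remaining variables satisfy $r$.

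If $\bar z \in X_1$, then for any $\bar w_2$ we can choose $\bar w_1$ so that $T_1$ terminates, and the final state satisfies $r$. So $\bar z \in Z$. If $\bar z \in X_2$, then for some $\bar w_2$ the statement $T_2$ terminates whatever the remaining values are, so none of them satisfy $r$. Hence $\bar z \notin Z$. \qed
\end{proof}

\begin{lemma}\label{lem:numbers}
If Hoare's logic is $\PP$-complete for $I$ and $I$ is not $\PP$-trivial, then $I$ has a $\PP$-adequate number system.
\end{lemma}

\begin{proof}
Take a ruler that computes $g$. A \emph{position} is a pair $\pi = (\bar a, \bar e)$, where $\bar a$ is a starting point and $\bar e \in I^s$. Let $\ind(\pi)$ be the least $i$ with $g^i(\bar a) = \bar e$, or $\infty$ if there is none. Call $\pi$ \emph{genuine} if $\ind(\pi) < \infty$. The set of positions is definable, and every natural number is the index of a position.

\medskip\noindent
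\emph{The order.} The sets of pairs of positions
\[
\{(\pi,\pi') \mid \ind(\pi) \leq \ind(\pi'),\ \ind(\pi) < \infty\}
\quad\mbox{and}\quad
\{(\pi,\pi') \mid \ind(\pi') < \ind(\pi)\}
\]
are semi-computable: follow the two orbits in lockstep until one of the two targets is reached. By Lemma \ref{lem:sep} there is a definable relation $\leq$ on positions such that
\begin{equation}\label{eq:order}
\pi \leq \pi' \mbox{ iff } \ind(\pi) \leq \ind(\pi'),
\end{equation}
whenever \emph{at least one} of $\pi,\pi'$ is genuine. Let $N$ be the set of positions $\pi$ such that for all positions $\pi', \pi''$
\[
(\pi \leq \pi' \lor \pi' \leq \pi) \ \land\ (\pi' \leq \pi'' \land \pi'' \leq \pi \to \pi' \leq \pi).
\]
On $N$ the relation $\leq$ is a total preorder. By (\ref{eq:order}) all genuine positions belong to $N$, they are ordered by their indices, and they lie strictly below the other elements of $N$. So $N$ is a number system, and its standard numbers are the genuine positions.

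\medskip\noindent
\emph{Adequacy.} A \emph{counter program} is a program in $\PP$ that may also use variables over $\omega$, with copying, reset to zero, increment, decrement and zero test. For \Rec{} these may be local variables and parameters as well. Counter programs compute all computable functions on $\omega$. They can also compute $t^k_n(\bar a)$ from $n$ and $\bar a$. For \While{} they execute the $n$-th sequence of assignments one instruction at a time. For \Rec{} they use recursion on the term and keep the values of the subterms in local variables. So each relation $R$ in the definition of adequacy is the halting set of a counter program, and so is its complement.

We simulate a counter program by an ordinary one with extra variables that hold a starting point $\bar a$; if they do not, the simulation diverges. The counter value $i$ is stored as $g^i(\bar a)$. Copying, reset and zero test are immediate. To decrement, run through the orbit from $\bar a$. To increment, apply $g$, check in the same way that the new tuple has not occurred before, and diverge if it has. A numerical input, given as a position, is converted by following its orbit to the target and counting the steps.

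The simulation halts only if the input positions are genuine and the counter program halts on their indices. In that case it does halt, provided the orbit of $\bar a$ is long enough. Thus, with genuine positions in place of numbers, both $R$ and its complement are semi-computable. By Lemma \ref{lem:sep} a definable set separates them, and this set represents $R$. \qed
\end{proof}

\noindent
\emph{Proof of the Characterization Theorem \ref{thm:char}.}

\smallskip\noindent
\emph{Sufficiency.} Let $\HT{p}{S}{q}$ be true in $I$. If $I$ is $\PP$-trivial, apply the Normal Form Theorem to $\rho_\omega$. Otherwise let $X$ be the set of all $n \in N$ such that
\begin{itemize}
\item $\HT{p}{S}{q}$ holds under $\rho_n$, and
\item $\rho_m \cup \Gamma\rho_m \subseteq \rho_n$ for all $m < n$.
\end{itemize}
This set is definable and contains $\omega$, so it contains a cut $J$. The environments $\rho_n$ with $n \in J$ form a chain, and their union $\rho$ is definable. By Note \ref{note:env} the correctness formula holds under $\rho$, and $\Gamma\rho = \bigcup_{m \in J} \Gamma\rho_m$. As $J$ has no greatest element, $\Gamma\rho \subseteq \rho$. The Normal Form Theorem now gives a proof.

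\smallskip\noindent
\emph{Necessity.} Suppose that Hoare's logic is $\PP$-complete for $I$ and that $I$ is not $\PP$-trivial. By Lemma \ref{lem:numbers} there is a $\PP$-adequate number system. Let $N$ be any such system, and suppose that it lacks the cut property. Consider the stages of $S_*$. The set
\[
Y = \{n \in N \mid \rho_n \subseteq \textstyle\bigcup_{m<n} \Gamma\rho_m\}
\]
is definable and contains $\omega$. By Lemma \ref{lem:pseudo} there is a pseudo-finite $c$ with $[0,c] \subseteq Y$. Let $d$ be the greatest element of $L \cap [0,c]$. It is definable and nonstandard. By (\ref{eq:time}) and completeness, $\HT{\tm = d}{S_*}{\false}$ holds under a definable $\rho$ with $\Gamma\rho \subseteq \rho$.

There is no least $n \leq c$ with $\rho_n \not\subseteq \rho$, because $[0,c] \subseteq Y$ and $\Gamma$ is monotone. As $c$ is pseudo-finite, there is no such $n$ at all. In particular $\rho_d \subseteq \rho$. But $d \in L$, so some state satisfies $\tm = d$. It has an $S_*^{\rho_d}$-successor, hence an $S_*^{\rho}$-successor. This is a contradiction. \qed

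\medskip
The difference between completeness and expressiveness can now be stated precisely.

\begin{corollary}\label{cor:expr}
Suppose that $I$ is not $\PP$-trivial.
\begin{enumerate}[(i)]
\item $I$ is $\PP$-expressive iff it has a $\PP$-adequate number system in which $\omega$ is definable. In that case $\omega$ is definable in every $\PP$-adequate number system.
\item If $\PP = \Rec$ and every element of $I$ is the value of a closed term, then Hoare's logic is \Rec-complete for $I$ iff $I$ is \Rec-expressive.
\end{enumerate}
\end{corollary}

\begin{proof}
$(i)$ If $\omega$ is definable, then so is $\rho_\omega$ for every program. Conversely, if $I$ is $\PP$-expressive, then Hoare's logic is $\PP$-complete by Theorem \ref{thm:nf}, so an adequate number system exists. In any such system, $n$ is standard iff $S_*$ terminates from a state in which $\tm = m$ for some $m \geq n$.

$(ii)$ Assume completeness, take an adequate number system, and let $e$ be a constant. Since $I$ is infinite, $n$ is standard iff some element differs from $t^1_m(e)$ for all $m < n$. Now use $(i)$. \qed
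\end{proof}

\begin{corollary}\label{cor:halt}
If $I$ has a $\PP$-adequate number system with the cut property, then the halting problem is decidable relative to $\Th(I)$. In particular, if $\Th(I)$ is decidable, then Hoare's logic is $\PP$-complete for $I$ only when $I$ is $\PP$-trivial.
\end{corollary}

\begin{proof}
A formula $\varphi$ holds of all standard numbers iff $\Th(I)$ says of some formula that it defines a cut contained in $\varphi$. It fails of some standard number iff $\Th(I)$ refutes one of its instances. Both conditions are recursively enumerable in $\Th(I)$. Apply this to the formulas that represent `machine $e$ does not halt within $n$ steps'. \qed
\end{proof}

\section{Optimality}
\label{sec:opt}

We now compare Hoare's logic with arbitrary proof systems. We only assume that proofs can be checked effectively, that each proof uses finitely many facts about the interpretation, and that the system is sound in all interpretations.

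\begin{definition}
A \emph{sound effective system} is a recursively enumerable set $E$ of pairs $(\theta,F)$, where $\theta$ is a sentence and $F$ is a correctness formula, together with its declarations, that is true in all models of $\theta$. It is \emph{$\PP$-complete for $I$} if for every $F$ about a program in $\PP$ that is true in $I$ there is a $\theta \in \Th(I)$ with $(\theta,F) \in E$.
\end{definition}

Such a system may use auxiliary variables, program transformations, cyclic proofs, or any other sound device.

An interpretation is \emph{sequential} if some definable binary relation $\in$ satisfies
\[
\exists s\, \forall x\, \neg (x \in s)
\quad\mbox{and}\quad
\forall s\, \forall y\, \exists s'\, \forall x\, (x \in s' \leftrightarrow x \in s \lor x = y).
\]
This is the standard way of saying that finite sequences can be coded; see \cite{Pud85,Vis19}. It covers every domain closed under the formation of finite sets or lists with definable membership. It also covers all models of $\mathrm{PA}^-$, the finite theory of the nonnegative parts of discretely ordered rings \cite{Jer12}.

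\begin{theorem}[Optimality]\label{thm:opt}
Let $I$ be sequential. If some sound effective system is $\PP$-complete for $I$, then Hoare's logic is $\PP$-complete for $I$.
\end{theorem}

Fix the formula that defines $\in$, and let $\Seq$ be the conjunction of the two axioms. We use the following known fact: these axioms interpret the weak arithmetic $\mathrm{S}^1_2$, in one dimension and without parameters \cite[Section 2.3]{Vis19}. So there are formulas that define, in every model of $\Seq$, a number system $N \subseteq I$ in which $+$ and $\times$ are represented.

Using Kuratowski pairs, each element $s$ \emph{codes} a binary relation. The empty relation is coded, and the coded relations are closed under adding one pair. Consider the formula which says that some coded relation contains $(n,b)$, and that each of its pairs $(m,b')$ with $m \leq n$ is justified in one of two ways:
\begin{itemize}
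\item $t^k_m$ is a variable $x_i$ and $b' = a_i$, or
\item $t^k_m$ is $f(t^k_{m_1}, \ldots, t^k_{m_j})$ and $b' = f(b_1, \ldots, b_j)$ for some pairs $(m_1,b_1), \ldots, (m_j,b_j)$ of the relation.
\end{itemize}
For standard $n$ this formula holds iff $t^k_n(\bar a) = b$. So $N$ is \Rec-adequate, and this is witnessed by the same formulas in all models of $\Seq$.

The proof of the theorem rests on a reflection principle below a pseudo-finite number. Enumerate the sentences as $\theta_a$ and the formulas about one number as $\chi_b$. Call a triple $(a,b,n)$ of natural numbers \emph{valid} if $\chi_b(n)$ holds in every model of $\Seq \land \theta_a$. This means that the \emph{premises}
\[
\Seq \land \theta_a, \qquad \mathit{Zero}(0), \qquad \mathit{Succ}(j,j+1) \ \ (j<n), \qquad \neg\chi_b(n)
\]
are unsatisfiable. Here $\mathit{Zero}$ and $\mathit{Succ}$ define the least number and the immediate successor in $N$, and their arguments are now \emph{names}, that is, uninterpreted constants indexed by numbers.

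We use analytic tableaux in the following form. Replace function symbols by their graphs, treat equality as an ordinary relation, add the finitely many axioms this requires to the first premise, and pass to negation normal form. An \emph{instance} is a subformula of one of the four formulas above, with a name for each of its free variables. A \emph{refutation} is a finite set of nodes. Each node has a \emph{level} $\ell$ and a set $\Delta$ of instances with names at most $\ell$. Some node of level $n$ consists of the premises. Each node either contains two complementary literals, or contains an instance $\varphi$ for which there are nodes of level $\ell+1$ with the following sets:
\begin{itemize}
\item $\Delta \cup \{\varphi_1,\varphi_2\}$, if $\varphi$ is $\varphi_1 \land \varphi_2$;
\item $\Delta \cup \{\varphi_1\}$ and $\Delta \cup \{\varphi_2\}$, if $\varphi$ is $\varphi_1 \lor \varphi_2$;
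\item $\Delta \cup \{\varphi_1(j)\}$ for some name $j \leq \ell$, if $\varphi$ is $\forall x\,\varphi_1(x)$;
\item $\Delta \cup \{\varphi_1(\ell+1)\}$, if $\varphi$ is $\exists x\,\varphi_1(x)$.
\end{itemize}
By the completeness of tableaux \cite{Smu68}, every valid triple has a refutation.

Code refutations by numbers $p$ that bound all their nodes, levels, instances and names. The definition above is then a finite list of clauses with quantifiers bounded by $p$. Besides the order and its successor, they use finitely many computable relations, which give the level and the instances of a node, the subformula and the names of an instance, and the syntax of the subformulas determined by $a$ and $b$. We include the clauses that a node has exactly one level, and that an instance has exactly one of these subformulas and exactly one name for each free variable.

Let $\Refu(a,b,n,p)$ be the conjunction of all these clauses, with each computable relation replaced by its representing formula. For standard arguments it says that $p$ codes a refutation. For nonstandard $n$ and $p$ it still says that the clauses hold, and if $a,b$ are standard, the information about subformulas is correct. This is all we use. The argument for the next lemma is due to Pudl\'ak \cite{Pud85}.

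\begin{lemma}[Reflection]\label{lem:refl}
Let $a,b$ be standard, let $I$ be a model of $\Seq \land \theta_a$, and let $c$ be pseudo-finite in $I$. If $\Refu(a,b,n,p)$ holds in $I$ for some $p \leq c$, then so does $\chi_b(n)$.
\end{lemma}

\begin{proof}
Suppose that $\chi_b(n)$ fails. Call $\ell$ \emph{good} if there are a node of level $\ell$ and a coded function $s$ with domain $[0,\ell]$ such that all instances of the node are true when each name $j$ is read as $s(j)$. Only a standard finite number of subformulas is involved, so the set of good numbers is definable with parameters.

We have $n \leq p \leq c$. The set of all $m \leq n$ for which the identity function on $[0,m]$ is coded contains $0$ and has a greatest element. This element is $n$, because one pair can always be added. Under the identity function the premises are true, so $n$ is good.

Let $\ell$ be the greatest good number in $[0,c]$, with its node and function $s$. The node contains no complementary literals, so one of the four cases applies to it. Extend $s$ by a value for $\ell+1$: a witness in the existential case, and any element otherwise. Under this extension all instances of one of the nodes of level $\ell+1$ are true. So $\ell+1$ is good and $\ell+1 \leq p \leq c$, a contradiction. \qed
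\end{proof}

\noindent
\emph{Proof of the Optimality Theorem \ref{thm:opt}.}

Let $E$ be $\PP$-complete for $I$, and suppose that Hoare's logic is not. By Theorem \ref{thm:char}, $I$ is not $\PP$-trivial and $N$ lacks the cut property. By Lemma \ref{lem:pseudo} there is a pseudo-finite number $c$. Take $S_*$, $\tm$ and $L$ as in Section \ref{sec:towards}. For each formula $\chi$ about one number put
\[
F_\chi \equiv \HT{\exists n\,(\tm = n \land \neg\chi(n))}{S_*}{\false},
\qquad
\chi^*(n) \equiv (n \in L \to \chi(n)).
\]

If $(\theta,F_\chi) \in E$, then $\chi^*(n)$ holds for all standard $n$ in every model of $\Seq \land \theta$. Indeed, the stages are represented correctly in every such model. So if a state satisfies $\tm = n$ for a standard $n$, then $S_*$ really terminates from it, and the truth of $F_\chi$ gives $\chi(n)$.

Let $(a_k,b_k)_{k \in \omega}$ be a computable enumeration of the pairs of indices of $\theta$ and $\chi^*$ such that $(\theta,F_\chi) \in E$. There is such a pair, since $F_\chi$ is true when $\chi$ is $\true$. We have just seen that all triples $(a_k,b_k,n)$ are valid. Using formulas that represent the enumeration, define in $I$
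\[
A = \{n \leq c \mid \forall k \leq n\ \exists p \leq c\ \Refu(a_k,b_k,n,p)\}.
\]
Valid triples have standard refutations and $c$ is nonstandard, so $\omega \subseteq A$. Let $d$ be the greatest element of $A \cap L$. It is definable and nonstandard.

Let $\chi(n)$ be the formula $n \neq d$. By (\ref{eq:time}), $F_\chi$ is true in $I$. So $(\theta,F_\chi) \in E$ for some $\theta \in \Th(I)$. This yields a pair $(a_k,b_k)$ with $k$ standard, and hence $k \leq d$. Since $d \in A$, there is a $p \leq c$ with $\Refu(a_k,b_k,d,p)$. The Reflection Lemma gives $\chi^*(d)$. But $d \in L$, so $d \neq d$. \qed

\medskip
The theorem is about completeness, not about single formulas: another system may well prove a formula that Hoare's logic does not. As an application we extend to all systems an incompleteness result that Bergstra and Tucker \cite{BT82} proved for $H$.

\begin{corollary}
If a sound effective system is \While-complete for a model $I$ of Peano arithmetic, then $I$ is elementarily equivalent to the standard model.
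\end{corollary}

\begin{proof}
$I$ is sequential, it is not \While-trivial, and it is itself an adequate number system. By Theorems \ref{thm:opt} and \ref{thm:char} it has the cut property. By the induction axioms its only cut is $I$. So every formula true of all standard numbers is true of all elements. By the Tarski--Vaught test the standard numbers form an elementary substructure. \qed
\end{proof}

\section{Completeness without expressiveness}
\label{sec:gen}

The last corollary might suggest that the cut property holds only when $\omega$ is definable in some model of the theory. For finitely axiomatized theories the opposite is true.

Let $U$ be a consistent sentence that implies $\Seq$. The \emph{completions} of $U$ are the complete consistent theories that contain $U$. They form a compact Hausdorff space with the basic open sets $\{T \mid V \in T\}$, where $V$ is a sentence. By Baire's theorem a comeagre set of completions is dense. The cut property of $N$ depends only on the theory, so we can attribute it to a completion.

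\begin{theorem}[Genericity]\label{thm:gen}
\mbox{}
\begin{enumerate}[(i)]
\item The completions of $U$ with the cut property form a comeagre set. Hoare's logic is \Rec-complete, and hence \While-complete, for all their models.
\item The completions of $U$ that have a model which is $\PP$-expressive and not $\PP$-trivial form a meagre set. Each of them computes true arithmetic.
\item The Turing degrees of the completions of $U$ with the cut property are exactly the degrees $\geq \mathbf{0}'$.
\end{enumerate}
\end{theorem}

The key is the following special case of Visser's small-is-very-small principle \cite{Vis19}. We derive it from the Reflection Lemma.

\begin{lemma}\label{lem:dense}
Let $V$ be a consistent sentence that implies $\Seq$, and let $\varphi$ be a formula about one number. Then $V$ is consistent with a sentence of one of the forms
\begin{enumerate}[(a)]
\item $\neg\varphi(n)$, where $n$ is standard,
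\item `$J$ is a cut contained in $\varphi$', where $J$ is a formula.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose not. Then in every model of $V$ the set defined by $\varphi$ contains $\omega$ and contains no cut. By Lemma \ref{lem:pseudo} a single formula defines a pseudo-finite number $c$ in all these models. Let $a$ be the index of $V$, and let $b$ be the index of the formula
\[
\chi_b(n) \equiv \neg\exists p \leq c\ \Refu(a,n,n,p).
\]
If $\chi_b(b)$ failed in a model of $V$, then $\Refu(a,b,b,p)$ would hold there for some $p \leq c$, and the Reflection Lemma would give $\chi_b(b)$. So the triple $(a,b,b)$ is valid, and it has a refutation with a standard code $p$. In every model of $V$ we have $p \leq c$, so $\chi_b(b)$ is false there. This contradicts the consistency of $V$. \qed
\end{proof}

\noindent
\emph{Proof of the Genericity Theorem \ref{thm:gen}.}

\smallskip\noindent
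$(i)$ For each $\varphi$, the set of completions that contain a sentence of the form (a) or (b) is open, and it is dense by Lemma \ref{lem:dense}. The intersection of these countably many sets consists of the completions with the cut property. As $N$ is \Rec-adequate, Theorem \ref{thm:char} gives completeness.

\smallskip\noindent
$(ii)$ By Corollary \ref{cor:expr}, in such a model some formula $J$ defines $\omega$. For an arithmetical sentence $\alpha$, let $\alpha^J$ result from relativizing its quantifiers to $J$ and using the formulas that represent $+$ and $\times$. Then the completion $T$ satisfies
\[
\alpha^J \in T \mbox{ iff } \alpha \mbox{ is true in } \omega, \quad \mbox{for all } \alpha.
\]
So $T$ computes true arithmetic. For fixed $J$ this condition defines a closed set of completions. If this set contained the nonempty basic open set given by $V$, then $\alpha$ would be true iff $U \land V$ proves $\alpha^J$, and true arithmetic would be recursively enumerable. So the set is nowhere dense, and there are countably many $J$.

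\smallskip\noindent
$(iii)$ The lower bound is Corollary \ref{cor:halt}. Conversely, let $Z \subseteq \omega$ compute the halting problem, and enumerate the formulas about one number as $\varphi_0, \varphi_1, \ldots$. We construct consistent sentences $V_0 \equiv U, V_1, \ldots$, each of which implies the previous one.

Every computable set is represented in all models of $V_i$ by one formula. So $V_i$ is undecidable, and hence incomplete. Take the first sentence independent of $V_i$, and add it to $V_i$ if $i \in Z$, and its negation otherwise. Next, add the first sentence of the form (a) or (b) for $\varphi_i$ that is consistent with the result. It exists by Lemma \ref{lem:dense}. This gives $V_{i+1}$. Both searches are computable from the halting problem.

The consequences of the $V_i$ form a completion $T$ with the cut property, and $T$ is computable from $Z$. By Corollary \ref{cor:halt}, $T$ computes the halting problem. So $T$ can retrace the construction, reading off at each step whether $i \in Z$. Hence $T$ and $Z$ have the same degree. \qed

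\medskip
We can take for $U$ the theory $\mathrm{PA}^-$, or $\mathrm{I}\Sigma_1$, which is finitely axiomatizable \cite{HP93}. No model of these theories is trivial, because of the assignment $x := x+1$. True arithmetic is not computable from the halting problem, so we obtain the following answer to our third question.

\begin{corollary}
There is a model $I$ of $\mathrm{I}\Sigma_1$, in the ordinary language of arithmetic, such that
\begin{itemize}
\item Hoare's logic is \Rec-complete for $I$, with proofs of linear length,
\item $\Th(I)$ is computable from the halting problem,
\item no interpretation elementarily equivalent to $I$ is \While-expressive. \qed
\end{itemize}
\end{corollary}

\section{Final remarks}

\subsection{Related work}

The closest earlier work is that of Bergstra and Tucker \cite{BT82}. Besides showing that expressiveness is not necessary, they proved that it is necessary for computable structures with an enumeration, and that true arithmetic is the only extension of Peano arithmetic with a complete Hoare's logic. Corollary \ref{cor:expr}$(ii)$ is a counterpart of the former result for recursive programs, without a computability assumption. Theorem \ref{thm:gen} shows that the latter result fails for the finitely axiomatized fragments of arithmetic that contain $\mathrm{PA}^-$.

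Bergstra, Chmielinska and Tiuryn \cite{BCT82} showed that Hoare's logic can be incomplete even when partial correctness is decidable relative to $\Th(I)$. Bergstra and Tiuryn \cite{BTi84} added a second necessary condition, PC-compactness. They found a structure that meets both conditions, for which Hoare's logic is incomplete, and for which an extra rule restores completeness. By Theorem \ref{thm:opt} no such structure is sequential.

Expressive interpretations were analyzed by Lipton \cite{Lip77}, Clarke, German and Halpern \cite{CGH83}, Urzyczyn \cite{Urz83} and Grabowski \cite{Gra85}; see also \cite{GH88}. The alternative between bounded behaviour and definable arithmetic comes from this work, and Corollary \ref{cor:expr}$(i)$ is a version of it. The enumeration of a generated substructure by a recursive procedure and its use as a counter, in Lemmas \ref{lem:ruler} and \ref{lem:numbers}, are also known techniques; see \cite{HKT00}. These results start from expressiveness, so that halting sets are definable. We start from completeness, where they can only be separated.

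For iterative programs, provability in Hoare's logic has been characterized in several ways: by nonstandard traces \cite{Csi81}, by definable solutions of Horn formulas \cite{HK25}, and by second-order logic with first-order comprehension \cite{Lei26}. Theorem \ref{thm:nf} is a result of this kind for \emph{CBV}, and its second half adapts the completeness proof of \cite{AB19}. These characterizations describe the provable formulas. They do not say when all true formulas are provable.

Sequential theories and reflection on cuts are due to Pudl\'ak \cite{Pud85}. Lemma \ref{lem:dense} is due to Visser \cite{Vis19}, who builds on results of Friedman and of Kraj\'{\i}\v{c}ek \cite{Kra87}. We are not aware of an earlier use of these results in the study of Hoare's logic.

\subsection{Summary of our approach}

A proof in Hoare's logic amounts to a definable environment that is closed under one unfolding of the program. In a nontrivial interpretation, completeness forces enough arithmetic to define the stages of every program. After that, only one thing can go wrong: the interpretation may define a nonstandard number up to which induction holds. If there is none, the stages can be collected along a cut. If there is one, a nonterminating computation can pass for a terminating one, and no invariant tells them apart. With sequences available, no sound effective system tells them apart either. Finally, a finite sequential theory cannot guarantee that a given formula defines such a number, by G\"odel's argument. So a generic completion has none.

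\subsection{Conclusions}

Cook's hypothesis asks that the standard numbers be definable. What Hoare's logic needs is only that they can be approximated from above by definable cuts.

Two problems remain. Outside the sequential case we have characterized the completeness of Hoare's logic, but not the existence of some complete system. Further, the interpretations of Section \ref{sec:gen} are obtained by a generic construction. It would be interesting to find a structure from ordinary mathematics for which Hoare's logic is complete although its theory has no expressive model.

\end{document}
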